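\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ED}{\operatorname{ED}}
\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cover}{\operatorname{cover}}
\newcommand{\score}{\operatorname{score}}
\newcommand{\eps}{\epsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Query}{\textup{\textsc{Query}}}
\newcommand{\Extend}{\textup{\textsc{Extend}}}

\title{A short proof of constant-factor approximation\\ for edit distance in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
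\maketitle

\begin{abstract}
Brakensiek and Rubinstein, and independently Kouck\'y and Saks, showed that time $O(n^{1+\eps})$ suffices to approximate edit distance up to a constant factor and an additive $n^{1-\delta}$. We prove this with a single three-step recursion, analyzed by the triangle inequality and Hoeffding's bound. An appendix adapts the recursion to remove the additive term, giving a short proof of the theorem of Andoni and Nosatzki.
\end{abstract}

\section{Introduction}

Dynamic programming finds the edit distance of two strings of length $n$ in quadratic time, and under the Orthogonal Vectors Hypothesis no exact algorithm is polynomially faster~\cite{BI15}. A constant-factor approximation can be found in truly subquadratic time. This was shown first for quantum algorithms~\cite{BEGHS18} and then for classical ones~\cite{CDGKS18}. Brakensiek and Rubinstein~\cite{BR20} and Kouck\'y and Saks~\cite{KS20} brought the time down to $n^{1+\eps}$, at the price of a sublinear additive error. We give a short, self-contained proof of their theorem.

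\begin{theorem}[Main result]\label{thm:main}
Fix $\eps\in(0,1]$. There are constants $c>1$ and $\delta\in(0,1)$, and a randomized $O(n^{1+\eps})$-time algorithm, with the following guarantee. On strings $A,B$ of length at most $n$, the algorithm outputs a sequence of edits that turns $A$ into $B$. With probability at least $1-1/n$, the number of edits is at most
\[
c\cdot\ED(A,B)+n^{1-\delta}.
\]
One can take $c=\exp(\exp(O(1/\eps)))$ and $\delta=\Omega(\eps^2)$.
\end{theorem}

Both constants improve on those of~\cite{BR20}, where $c\approx\exp(\exp(\frac1\eps\log\frac1\eps))$ and $\delta\approx\exp(-O(1/\eps))$.

\subsubsection*{Earlier proofs}
Both original proofs extend the distinction of~\cite{CDGKS18} between dense windows (substrings with many near neighbors) and sparse ones, and both nest one recursion inside another. The proof in~\cite{BR20} samples a tree of cliques and controls it through low-skew matchings, relative densities, stable radii and colors. The proof in~\cite{KS20} classifies windows as dense or sparse at many lengths in order to speed up a given algorithm, and then iterates the speed-up.

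Two stronger results are known. Andoni and Nosatzki~\cite{AN20} removed the additive error using fractional colorings, potentials and metric embeddings. A recent preprint of OpenAI~\cite{Ope26} gives an approximation scheme in expected time $n^{1+o(1)}$, using precision sampling and online learning. Andoni's note~\cite{And20} has a simple constant-factor algorithm, but its running time is not near-linear.

Our proof needs none of this machinery. In particular, it has no dense and sparse cases and no distance thresholds.

\subsection*{High-level technical overview}

We solve a more general problem. A \emph{query} consists of a string $v$ and a list $U$ of about $k$ substrings of $A$, each as long as $v$. It asks for a good alignment of $v$ with every member of $U$. The lists are known in advance, and $k$ is a small power of $n$.

Cut $v$ into $k$ blocks, and cover each $z\in U$ by about $k$ overlapping windows of the same length as the blocks. Comparing one block with the windows of one $z$ is again a query, on strings $k$ times shorter. Doing this for every block and every $z$ takes $k^2$ subqueries and leads to quadratic time. For near-linear time we can afford only about $k$.

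\subsubsection*{Step 1: Choose a donor}
Let $\cover(z)$ be the average distance from a block of $v$ to the nearest window of $z$. This quantity ignores the order of the windows. Being a plain average, it can be estimated from a few random blocks, so about $k$ subqueries estimate it for all $z\in U$. We call the $z$ with the best estimate the \emph{donor}.

\subsubsection*{Step 2: Build a surrogate}
With $k$ more subqueries, we replace each block of $v$ by a nearly closest window of the donor. The result is a \emph{surrogate} for $v$. The donor itself may be far from $v$ in edit distance, but the surrogate is close. Indeed, an alignment of $v$ with any $u\in U$ is one way to cover $v$ by windows of $u$, and the donor covers $v$ about as well as $u$ does. So the error of the surrogate is at most a constant times the distance from $v$ to \emph{any} $u\in U$, plus a small additive term.

\subsubsection*{Step 3: Look up the rest}
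It remains to align the surrogate with each $u\in U$. The surrogate consists of windows of a member of $U$, so this only requires comparisons among the windows of members of $U$. These do not depend on $v$. We compute them once, by queries one level down, and store them in a table.

\subsubsection*{Sources of the ideas}
Windows and the use of the triangle inequality come from~\cite{BEGHS18,CDGKS18}, and Lemma~\ref{lem:window} is a variant of their reduction to windows. Sampled blocks are used to select candidates in~\cite{CDGKS18}, and hierarchies of window lengths appear in~\cite{KS20,AN20}. Distances within one string are precomputed in~\cite{GRS20,BCFN22}.

We borrow the pairing of a surrogate with such a table from work on the Fr\'echet distance~\cite{CHZ25,HWZ26}. The closest in design is the near-linear algorithm of Huang, Wang and Zhang~\cite{HWZ26}, from which we also take the words ``donor'' and ``surrogate''. They find surrogates by a greedy scan, which suits a distance defined as a maximum, and they speed up queries and preprocessing in alternating rounds. Our new ingredient is Step~1. It handles a distance defined as a sum, and it lets one recursion do the whole job.

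\subsubsection*{On additive error}
The additive term comes from the spacing of the windows and from sampling error. It disappears if blocks of equal length are replaced by blocks of roughly equal cost. Appendix~\ref{app:mult} carries this out and recovers the theorem of~\cite{AN20}.

\subsection{Succinct Roadmap}
Section~\ref{sec:prelim} fixes the parameters, and Section~\ref{sec:windows} proves the one lemma about windows that we need. Section~\ref{sec:reduction} derives Theorem~\ref{thm:main} from a guarantee for queries, which Section~\ref{sec:query} proves. The appendix is not used in the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Definition}
We write $\ED(A,B)$ for the least number of insertions, deletions and substitutions that turn $A$ into $B$, and $\LCS(A,B)$ for the length of a longest common subsequence. The alphabet is arbitrary, and two characters can be compared in constant time. Constants in $O(\cdot)$ may depend on $\eps$.

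We may assume that $n$ is large in terms of $\eps$, since bounded inputs can be solved exactly. Let $h=\lceil 10/\eps\rceil$ and $k=\lceil n^{1/h}\rceil$. Increasing $n$ by a factor of at most $2^h$, we arrange that $n=k^h$. We pad both inputs on the right with copies of one new symbol, obtaining strings $\bar A,\bar B$ of length exactly $n$.

We use two textbook facts.
\begin{itemize}
\item \emph{Hoeffding's bound}~\cite{Hoe63}. The average of $s$ independent samples of a $[0,1]$-valued random variable differs from its mean by more than $\theta$ with probability at most $2e^{-2s\theta^2}$.
\item \emph{Longest increasing subsequence} (see~\cite{HS77}). Among $N$ pairs of integers, a largest subset that is strictly increasing in both coordinates can be found in time $O(N\log N)$.
\end{itemize}

\subsection{Table of parameters}
\begin{center}
\begin{tabular}{rll}
Term & Definition & Note\\\hline
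$h$ & $\lceil 10/\eps\rceil$ & depth of the recursion\\
$k$ & $n^{1/h}$ & number of blocks of a string\\
$\theta$ & $1/\lceil k^{1/h}\rceil$ & additive error per character\\
$m$ & $k/\theta$ & bound on the number of windows of a string\\
$s$ & $\lceil 3\theta^{-2}\ln n\rceil$ & number of sampled blocks\\
$\alpha_j$ & $\alpha_0=1,\ \alpha_j=13\alpha_{j-1}^3$ & approximation factor at length $k^j$
\end{tabular}
\end{center}

\section{Mappings and Windows}\label{sec:windows}

\subsection{Mappings}
Let $v$ and $u$ be strings of the same length $w$. A \emph{mapping} from $v$ to $u$ is a set $M$ of pairs of positions $(a,b)$ with $v[a]=u[b]$ that is strictly increasing in both coordinates. Define
\[
\cost(M):=1-\frac{|M|}{w},\qquad \dist(v,u):=\min_M\cost(M)=1-\frac{\LCS(v,u)}{w}.
\]
A mapping $M$ from $v$ to $x$ and a mapping $M'$ from $x$ to $u$ can be composed in time $O(w)$. The composition has one pair for each position of $x$ that both mappings use, so
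\begin{equation}\label{eq:compose}
\cost(M'\circ M)\le\cost(M)+\cost(M').
\end{equation}
Thus $\dist$ satisfies the triangle inequality. It is also symmetric and takes values in $[0,1]$.

\begin{proposition}\label{prop:ed}
We have $n\cdot\dist(\bar B,\bar A)\le\ED(A,B)$. Any mapping $M$ from $\bar B$ to $\bar A$ yields, in time $O(n)$, a sequence of at most $2n\cdot\cost(M)$ edits that turns $A$ into $B$.
\end{proposition}
\begin{proof}
The characters untouched by an optimal edit sequence form a common subsequence of length at least $\max(|A|,|B|)-\ED(A,B)$. The padding extends it by $n-\max(|A|,|B|)$. For the second statement, note that $M$ matches padding only to padding. Delete the unmatched characters of $A$ and insert those of $B$.
\end{proof}

\subsection{Windows}
\begin{definition}[Blocks and windows]
Let $u$ have length $k\ell$. Its \emph{blocks} $u_1,\dots,u_k$ are the consecutive substrings of length $\ell$ that partition it. Its \emph{windows} are the substrings of length $\ell$ whose offset from the start of $u$ is a multiple of $\lceil\theta\ell\rceil$. We write $\cW(u)$ for the list of windows, each recorded with its position.
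\end{definition}

Note that $|\cW(u)|\le (k-1)/\theta+1\le m$. Also, any interval of $\ell$ positions of $u$ becomes a window when moved left by less than $\theta\ell$. We regard a mapping from a block of $v$ to a window of $u$ also as a set of pairs of positions of $v$ and $u$.

\begin{lemma}[Window lemma]\label{lem:window}
For any strings $v,u$ of length $k\ell$, there are $p_1,\dots,p_k\in\cW(u)$ such that:
\begin{enumerate}
\item[(a)] $\frac1k\sum_i\dist(v_i,p_i)\le 2\dist(v,u)+\theta$.
\item[(b)] If $M_i$ is any mapping from $v_i$ to $p_i$ for each $i$, then $\bigcup_iM_i$ contains a mapping from $v$ to $u$ of cost at most $\frac1k\sum_i\cost(M_i)+\dist(v,u)+\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an optimal mapping $\mu$ from $v$ to $u$. Partition the positions of $u$ into consecutive, possibly empty intervals $J_1,\dots,J_k$, so that $\mu$ sends the matched positions of $v_i$ into $J_i$. Let $a_i$ and $b_i$ count the unmatched positions in $v_i$ and in $J_i$. Then
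\[
|J_i|=\ell-a_i+b_i,\qquad \sum_i a_i=\sum_i b_i=k\ell\cdot\dist(v,u).
\]
Choose an interval of $\ell$ positions of $u$ that contains $J_i$ or is contained in $J_i$. Move it left by less than $\theta\ell$ to obtain a window $p_i$. As sets of positions,
\[
|J_i\setminus p_i|\le b_i+\theta\ell,\qquad |p_i\setminus J_i|\le a_i+\theta\ell .
\]

By the first inequality, $\mu$ matches at least $\ell-a_i-b_i-\theta\ell$ positions of $v_i$ into $p_i$. Summing over $i$ gives (a).

For (b), discard from each $M_i$ the pairs that land outside $J_i$. By the second inequality, at most $k\ell(\dist(v,u)+\theta)$ pairs are discarded in total. The remaining pairs form a mapping, because the blocks $v_i$ and the intervals $J_i$ both occur in order.
\end{proof}

\section{Reduction to the Query Problem}\label{sec:reduction}

\subsection{Lists, tables and queries}
We arrange substrings of $\bar A$ in a tree whose nodes are lists. The root, at level $h$, is the one-element list $\{\bar A\}$. A node $U$ at level $j\ge1$ has one child $\cW(z)$, at level $j-1$, for each $z\in U$. So level $j$ has at most $m^{h-j}$ nodes, each a list of at most $m$ strings of length $k^j$.

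Each node $U$ at level $j\ge 1$ has a \emph{table} $T_U$. For every two windows $x,p\in\bigcup_{z\in U}\cW(z)$, the table holds a mapping $T_U(x,p)$ from $x$ to $p$.

\begin{definition}[Accurate mappings]
A mapping from $v$ to $u$, where $|v|=|u|=k^j$, is \emph{accurate} if its cost is at most $\alpha_j(\dist(v,u)+\theta)$.
\end{definition}

Section~\ref{sec:query} describes the procedure \Query{} and proves the following.

\begin{lemma}[Main query algorithm]\label{lem:query}
Let $U$ be a node at level $j$, and let $v$ be any string of length $k^j$. Suppose that the tables at levels up to $j$ have been filled. Then $\Query(U,v)$ returns a mapping from $v$ to each $u\in U$, and takes time $O(m^2(2ms)^j\log n)$, recursion included.

Outside an event of probability at most $n^{-4}$ over the call's own random sample, the following holds: if all the mappings it obtains from $T_U$ and from recursive calls are accurate, then so are all the mappings it returns.
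\end{lemma}

\subsection{Main algorithm}

\begin{algorithm}[H]
\caption{$\textsc{Main}(A,B)$}
\begin{enumerate}
\item For $j=1,\dots,h$, fill the table of each node $U$ at level $j$ as follows. For every $x\in\bigcup_{z\in U}\cW(z)$ and every $u\in U$, call $\Query(\cW(u),x)$. Store its answers as $T_U(x,p)$ for $p\in\cW(u)$.
\item Call $\Query(\{\bar A\},\bar B)$ and convert the answer into edits by Proposition~\ref{prop:ed}.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tables at level $j$ take at most $m^{h-j}\cdot m^3$ queries at level $j-1$, and these use only tables that are already filled. By Lemma~\ref{lem:query}, the total time is therefore $O(m^5(2ms)^h\log n)$. Since $m=k/\theta$, $k^h=n$ and $1/\theta\le2k^{1/h}$, this is
\[
O\bigl(n\,k^5\,\theta^{-3h-5}\log^{h+1}n\bigr)=O\bigl(n\,k^9\log^{h+1}n\bigr)=O\bigl(n^{1+10/h}\bigr)=O(n^{1+\eps}).
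\]

In particular there are $O(n^2)$ calls to \Query{}, counting recursive ones. With probability at least $1-1/n$, the exceptional event of Lemma~\ref{lem:query} occurs in none of them. In that case every mapping returned is accurate, by induction on the level. By Proposition~\ref{prop:ed}, the number of edits is then at most
\[
2n\alpha_h\bigl(\dist(\bar B,\bar A)+\theta\bigr)\le 2\alpha_h\ED(A,B)+2\alpha_hn^{1-1/h^2}.
\]
Take $c=2\alpha_h=2\cdot13^{(3^h-1)/2}$ and $\delta=1/(2h^2)$. For large $n$, the slack in $\delta$ absorbs both the factor $2\alpha_h$ in the last term and the initial increase of $n$.
\end{proof}

\section{Query Algorithm and Analysis}\label{sec:query}

\subsection{Query algorithm}

\begin{algorithm}[H]
\caption{$\Query(U,v)$}
\smallskip
If $U$ is at level $0$, compare the character $v$ with each $u\in U$ and return optimal mappings. Otherwise, let $v_1,\dots,v_k$ be the blocks of $v$.
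\begin{enumerate}
\item \emph{Choose a donor.} Draw $s$ indices from $\{1,\dots,k\}$ uniformly and independently. For each $z\in U$ and each drawn $i$, call $\Query(\cW(z),v_i)$ and note the least cost among its answers. Let $\score(z)$ be the average of these $s$ costs, and let $z^*$ minimize $\score$.
\item \emph{Build a surrogate.} For each $i=1,\dots,k$, call $\Query(\cW(z^*),v_i)$. Let $S_i$ be the cheapest answer, a mapping from $v_i$ to some window $x_i\in\cW(z^*)$.
\item \emph{Look up the rest.} For each $u\in U$, return a largest mapping from $v$ to $u$ contained in
\[
\bigcup_{i=1}^k\ \bigcup_{p\in\cW(u)}T_U(x_i,p)\circ S_i .
\]
\end{enumerate}
\end{algorithm}

The next two subsections prove Lemma~\ref{lem:query}.

\subsection{Correctness of the query algorithm}
Level $0$ is exact, so let $j\ge1$ and $\alpha=\alpha_{j-1}$. For $z\in U$, define
\[
r_i(z):=\min_{x\in\cW(z)}\dist(v_i,x),\qquad \cover(z):=\frac1k\sum_{i=1}^k r_i(z).
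\]
The exceptional event is that, for some $z\in U$, the average of $r_i(z)$ over the drawn indices differs from $\cover(z)$ by more than $\theta$. By Hoeffding's bound, its probability is at most $2m\,n^{-6}\le n^{-4}$.

Assume that this event does not occur, and that the table entries and recursive answers are accurate. The cheapest answer of $\Query(\cW(z),v_i)$ then costs between $r_i(z)$ and $\alpha(r_i(z)+\theta)$. Hence
\[
\cover(z)-\theta\ \le\ \score(z)\ \le\ \alpha(\cover(z)+2\theta)\qquad\text{for all }z\in U.
\]
Fix $u\in U$. Put $\Delta=\dist(v,u)+\theta$, and let $p_1,\dots,p_k\in\cW(u)$ be given by Lemma~\ref{lem:window}.

\paragraph{Step 1: the donor covers $v$ well.}
Lemma~\ref{lem:window}(a) gives $\cover(u)\le2\dist(v,u)+\theta$. Therefore
\[
\cover(z^*)\le\score(z^*)+\theta\le\score(u)+\theta\le3\alpha\Delta+\theta\le4\alpha\Delta .
\]

\paragraph{Step 2: the surrogate is close to $v$.}
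Since $\cost(S_i)\le\alpha(r_i(z^*)+\theta)$,
\[
\frac1k\sum_i\cost(S_i)\le\alpha(\cover(z^*)+\theta)\le5\alpha^2\Delta .
\]

\paragraph{Step 3: the answer for $u$ is accurate.}
By the triangle inequality, $\dist(x_i,p_i)\le\cost(S_i)+\dist(v_i,p_i)$. The accuracy of the table and Lemma~\ref{lem:window}(a) now give
\[
\frac1k\sum_i\cost\bigl(T_U(x_i,p_i)\bigr)\le\alpha\bigl(5\alpha^2\Delta+2\dist(v,u)+2\theta\bigr)\le7\alpha^3\Delta .
\]
The union formed in Step~3 includes $M_i:=T_U(x_i,p_i)\circ S_i$ for every $i$. By~\eqref{eq:compose} and Lemma~\ref{lem:window}(b), it contains a mapping from $v$ to $u$ of cost at most
\[
5\alpha^2\Delta+7\alpha^3\Delta+\Delta\le13\alpha^3\Delta=\alpha_j\bigl(\dist(v,u)+\theta\bigr).
\]

\subsection{Efficiency of the query algorithm}
Let $Q_j$ be the worst-case time of a query at level $j$, including the time for its caller to read the answers. Then $Q_0=O(m)$. Steps~1 and~2 make at most $ms+k\le2ms$ recursive calls. In Step~3, the union for one $u$ consists of at most $km$ compositions, each with at most $k^{j-1}$ pairs. Finding a largest mapping in it is a longest increasing subsequence problem, which takes time $O(mk^j\log n)$. So
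\[
Q_j\le2ms\cdot Q_{j-1}+O(m^2k^j\log n).
\]
As $k\le ms$, this gives $Q_j=O(m^2(2ms)^j\log n)$. This completes the proofs of Lemma~\ref{lem:query} and Theorem~\ref{thm:main}.\qed

\appendix
\section{Removing the Additive Error}\label{app:mult}

The same plan gives a short proof of the theorem of Andoni and Nosatzki. Here we assume an ordered alphabet.

\begin{theorem}[\cite{AN20}]\label{thm:mult}
For every constant $\eps\in(0,1]$, a randomized $O(n^{1+\eps})$-time algorithm estimates $\ED(A,B)$ within a factor depending only on $\eps$, with probability at least $1-1/n$.
\end{theorem}

We now recurse on a distance threshold instead of a length. Step~3 becomes the furthest-reaching recurrence of~\cite{LV88,Mye86}. Running that recurrence with approximate extensions is familiar from sublinear-time algorithms; see~\cite{GKKS23}.

\subsection{Cheap intervals and extensions}
Keep $h=\lceil10/\eps\rceil$, but now pad the inputs to a length $n$ that is a power of two. Let $k\in[n^{1/h},2n^{1/h})$ be a power of two, and let $s=6\log_2n$. In this appendix $A$ and $B$ denote the padded strings $\bar A,\bar B$ repeated periodically over all integer positions.

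For strings of equal length, put $D(x,y)=|x|-\LCS(x,y)$. For a string $X$, an interval $I$ of its positions and an integer \emph{shift} $t$, put
\[
e_X(I,t):=D(X[I],A[I+t]).
\]
We use the following facts without comment.
\begin{itemize}
\item $D$ satisfies the triangle inequality and is subadditive under concatenation.
\item $D(X[I],Y[I])$ does not increase when $I$ shrinks. Indeed, deleting the first (or last) position of both strings destroys at most one pair of a mapping.
\item $|e_X(I,t)-e_X(I,t')|\le|t-t'|$, since $I+t$ and $I+t'$ share all but at most $|t-t'|$ of their positions.
\end{itemize}

\begin{definition}
Let $d\le n$ be a power of two. Put $\beta(d)=3$ if $d\le k$, and $\beta(d)=40\beta(d/k)^2$ otherwise. An interval $I$ is \emph{$(d,t)$-cheap} for $X$ if $|I|\le n$ and $e_X(I,t)\le2d$. A \emph{$(d,t)$-extension} of $p$ in $X$ is an interval $I=[p,q)$ that is not $(d,t)$-cheap but has $e_X(I,t)\le\beta(d)\,d$.
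\end{definition}

We have $\beta(d)\le\beta(n)=\exp(\exp(O(h)))$. Subintervals of cheap intervals are cheap. So an extension of $p$ is strictly longer than every cheap interval starting at $p$.

\begin{lemma}[Cutting lemma]\label{lem:cut}
Let $|I|\le n$ and $e_X(I,z)\le Rg$, where $g\le n$ is a power of two dividing $z$, and $R$ is a positive integer. Then $I$ splits into consecutive, possibly empty pieces $I_1,\dots,I_{2R}$ such that $I_i$ is $(g,t_i)$-cheap for $X$. The shifts $t_i$ are multiples of $g$, and they satisfy $|t_i-z|\le Rg$, $|t_{i+1}-t_i|\le g$ and $t_{2R}=z$.
\end{lemma}
\begin{proof}
Read an optimal mapping as a walk, each step of which matches a pair, skips a position of $X$, or skips a position of $A$. There are at most $Rg$ skips of each kind. The current shift (position in $A$ minus position in $X$) starts and ends at $z$, changes by one at each skip, and stays within $Rg$ of $z$.

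Cut the walk into $2R$ parts with at most $g$ skips each. Say part $i$ covers $I_i$, ends at shift $\sigma_i$, and has $a$ skips in $X$ and $b$ in $A$. It matches $|I_i|-a$ positions, at most $b$ of them to positions outside $I_i+\sigma_i$. Hence $e_X(I_i,\sigma_i)\le a+b\le g$. Let $t_i$ be $\sigma_i$ rounded down to a multiple of $g$.
\end{proof}

\subsection{The algorithm}
Let $X\in\{A,B\}$, and let $z_0$ be a multiple of $d$. The task of $\Extend(X,p,d,z_0)$ is to return a $(d,z)$-extension of $p$ in $X$ for each of the $4k+1$ multiples $z$ of $d$ with $|z-z_0|\le2kd$.

The \emph{table at scale $d$} holds a $(d,t)$-extension of $p$ in $A$ for all multiples $p,t$ of $d$ with $|t|\le6k^2d$. By periodicity it has $O(k^2n/d)$ entries. We fill the tables in increasing order of $d$, with one call $\Extend(A,p,d,t)$ per entry.

For $d\le k$ we use the classical bounded-distance algorithm~\cite{Mye86,LV88}. After $O(n\log n)$ preprocessing of $A$ and $B$, it finds the longest $(d,z)$-cheap interval starting at any given $p$ in time $O(d^2)$. Adding one position gives an extension.

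For $d>k$, put $g=d/k$, $\beta=\beta(g)$, $R=(8\beta+2)k$ and $L=2R+8k$. Let $Z$ be the set of shifts not yet answered. We run the following round $s$ times, stopping early if $Z$ is empty. Any shift still unanswered at the end receives $[p,p+1)$. Within a round, $f_z(x)$ denotes the largest right endpoint returned by $\Extend(X,x,g,z)$, and each such value is computed at most once.

\begin{enumerate}
\item \emph{Build a surrogate.} Set $x_0=p$. For $i=1,\dots,8k$, draw $2s$ shifts $z\in Z$ uniformly and independently, and let $x_i$ be the largest of their values $f_z(x_{i-1})$. The \emph{phrase} $P_i=[x_{i-1},x_i)$ was returned as a $(g,\tau_i)$-extension for some $\tau_i$. Define a string $Y$ on $P=[p,x_{8k})$ by $Y[x]=A[x+\tau_i]$ for $x\in P_i$.

\item \emph{Test the shifts.} Draw $s$ indices from $\{1,\dots,8k\}$ uniformly and independently. A shift $z\in Z$ \emph{passes} if $f_z(x_{i-1})\le x_i$ for every drawn $i$.

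\item \emph{Look up the rest.} Let $t,t'$ range over the multiples of $g$ within $3kd$ of $z_0$. For $x\in P_i$, round $x+\tau_i$ up to a multiple $x'$ of $g$, and look up its $(g,t-\tau_i)$-extension $[x',q')$ in $A$. Put $G_t(x)=\min(x_i,q'-\tau_i)$, and put $G_t(x_{8k})=x_{8k}$. Evaluating $G$ only where needed, compute
\[
F_0(t)=p,\qquad F_i(t)=G_t\Bigl(\max_{|t'-t|\le g}F_{i-1}(t')\Bigr)\quad(1\le i\le L+1).
\]
Answer each passing $z$ with $[p,F_{L+1}(z))$ and remove it from $Z$.
\end{enumerate}
The lookups are in range, because $|t-\tau_i|\le3kd+2kd+2d\le6k^2g$. By induction on $d$, every interval returned is nonempty, whatever the random choices.

\subsection{Analysis}
In the first two claims, correctness of the table at scale $g$ and of the recursive answers is a hypothesis of the conclusion, as in Lemma~\ref{lem:query}.

\begin{claim}\label{claim:test}
Fix a round and a shift $z\in Z$. Outside an event of probability at most $2^{-s}$, if $z$ passes then $P$ is not $(d,z)$-cheap for $X$.
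\end{claim}
\begin{proof}
Suppose $P$ is cheap, so that $e_X(P,z)\le2kg$. Lemma~\ref{lem:cut} splits $P$ into $4k$ pieces. More than half of the $8k$ phrases lie inside a single piece, so the test draws such a phrase $P_i$ except with probability at most $2^{-s}$. This phrase is $(g,t)$-cheap for a multiple $t$ of $g$ with $|t-z|\le2kg$. The extension returned for $t$ is longer than $P_i$. Thus $f_z(x_{i-1})>x_i$, and $z$ does not pass.
\end{proof}

\begin{claim}\label{claim:dp}
If $z\in Z$ and $P$ is not $(d,z)$-cheap for $X$, then $I=[p,F_{L+1}(z))$ is a $(d,z)$-extension in $X$.
\end{claim}
\begin{proof}
Each phrase contributes at most $\beta g$ to $D(X[P],Y[P])$, so $D(X[I],Y[I])\le8\beta d$. For an interval $J\subseteq P_i$ we have $e_Y(J,t)=e_A(J+\tau_i,t-\tau_i)$. The definition of an extension therefore gives:
\begin{enumerate}
\item[(i)] $e_Y([x,G_t(x)),t)\le(\beta+1)g$, and $G_t(x)>x$ unless $x=x_{8k}$.
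\item[(ii)] If $[x,y)$ lies in one phrase and is $(g,t)$-cheap for $Y$, then $G_t(x)\ge y$.
\end{enumerate}
By (i) and induction, $e_Y([p,F_i(t)),t)\le i(\beta+2)g$, since each change of shift adds at most $g$. As $\beta\ge3$, we have $L+1\le21\beta k$ and
\[
e_X(I,z)\le8\beta d+21\beta(\beta+2)d\le40\beta^2d=\beta(d)\,d .
\]

It remains to show that $I=[p,q)$ is not $(d,z)$-cheap for $X$. Suppose it is. Then $q<x_{8k}$ and $e_Y(I,z)\le2d+8\beta d=Rg$. Apply Lemma~\ref{lem:cut} to $Y$, cut the pieces further at phrase boundaries, and append empty pieces of shift $z$. We obtain exactly $L$ cheap pieces $I_i$, each within a phrase, whose shifts satisfy $|t_{i+1}-t_i|\le g$ and $t_L=z$. These shifts are in the range of Step~3, because $Rg\le kd$ for large $n$.

By induction, $F_i(t_i)$ is at least the right endpoint of $I_i$. Indeed, the argument of $G_{t_i}$ is at least the left endpoint of $I_i$, and (ii) applies to whatever remains of $I_i$. So $F_L(z)\ge q$. Now (i) gives $F_{L+1}(z)>q$, a contradiction.
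\end{proof}

\begin{claim}\label{claim:halve}
After $s$ rounds, $Z$ is empty except with probability at most $(4k+1)2^{-s}$.
\end{claim}
\begin{proof}
The distribution of a round is unchanged if all the values $f_z(x_{i-1})$ are computed before the $i$th draw of Step~1. By symmetry, a uniformly random $z\in Z$ has a strictly larger value than all $2s$ drawn shifts with probability at most $1/(2s+1)$. So it fails the test with probability at most $s/(2s+1)<1/2$. Each round therefore at least halves $|Z|$ in expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
A call makes at most $s(16ks+s(4k+1))\le21ks^2$ recursive calls and does $O(sk^3)$ other work, on integers of $O(\log n)$ bits. Each level of recursion divides $d$ by $k$, and there are at most $h$ levels. So a call at scale $d$ takes time $dk^3(\log n)^{O(h)}$. The table at that scale has $O(k^2n/d)$ entries, so all the tables together take time $nk^5(\log n)^{O(h)}=O(n^{1+\eps})$. Within the same bound, we call $\Extend(B,0,d,0)$ for every scale $d$.

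The exceptional events of one call have total probability at most $(s+1)(4k+1)2^{-s}\le n^{-4}$, and there are $O(n^2)$ calls. By Claims~\ref{claim:test}--\ref{claim:halve} and induction on $d$, all answers are correct with probability at least $1-1/n$.

If the inputs are equal, output $0$. Otherwise let $D^*=D(\bar A,\bar B)\ge1$, and let $d$ be the least scale at which the extension returned for shift $0$ contains $[0,n)$. This containment holds at every scale that is at least $D^*/2$, so $d\le D^*$. It also implies $D^*\le\beta(d)d$. By Proposition~\ref{prop:ed}, the edit distance of the inputs lies in $[D^*,2D^*]\subseteq[d,\,2\beta(n)d]$. Output $2\beta(n)d$.
\end{proof}

\end{document}
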